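\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
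\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Admissible subcategories, rigid sheaves, and $(-1)$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth projective surface, and let $\cB\subset\Db(S)$ be a non-zero admissible subcategory whose support is not the whole surface. We prove that every irreducible component of the support has negative self-intersection, and that every connected component contains a $(-1)$-curve. In particular, $S$ is minimal if and only if no proper admissible subcategory contains a skyscraper sheaf. When $-K_S$ is nef on the support, we also show that $\cB$ is not a phantom, and we bound the length of chains of such subcategories. The results hold in every characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

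\section{Introduction}

The steps of the minimal model program are expected to correspond to semiorthogonal decompositions. For a smooth projective surface $S$, one direction is classical: a $(-1)$-curve gives an admissible subcategory of $\Db(S)$ supported on that curve \cite{Orl92}. The converse problem asks whether every non-zero admissible subcategory supported on a proper closed subset $Z\subsetneq S$ has a $(-1)$-curve in its support. Such subcategories arise as orthogonal complements whenever a semiorthogonal factor contains a skyscraper sheaf. By a theorem of Kawatani and Okawa \cite{KO18}, this happens for every decomposition when $p_g(S)>0$.

The closest results are due to Pirozhkov. He classified the admissible subcategories supported on a single $(-1)$-curve in \cite{Pir23}. In \cite{Pir26a} he proved that the components of the support are rational curves, that one of them has negative canonical degree, and that they cannot all have non-negative self-intersection; see also \cite{Pir26b} for higher-dimensional supports. The last two statements may concern different components, so on a ruled or rational surface they do not produce a $(-1)$-curve. Krishna \cite{Kri26} studies subcategories supported on the exceptional locus of a birational morphism, and surfaces whose minimal model has nef canonical class. We solve the problem for all surfaces.

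\begin{Thm}[Theorem \ref{thm:main}]
Let $S$ be a smooth projective surface, and let $\cB\subset\Db(S)$ be a non-zero admissible subcategory with support $Z\neq S$. Then every irreducible component of $Z$ is a rational curve of negative self-intersection, and every connected component of $Z$ contains a $(-1)$-curve.
\end{Thm}

The new point is the negativity of \emph{every} component. It does not come from contractibility, since $Z$ can be an entire fiber of a ruling (Remark \ref{rem:examples}). Our argument does not use the results of \cite{Pir26a,Kri26}.

There are three steps in the proof. We first show that the cohomology sheaves of all objects of $\cB$ are pure of dimension one. For each component $C$ of $Z$, we then construct an object $J_C\in\cB$ which measures the multiplicity of cohomology sheaves along $C$. Finally, we show that the cohomology of $J_C$ is a rigid sheaf, and apply Riemann--Roch to this sheaf and to its endomorphism algebra.

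One consequence is a categorical characterization of minimal surfaces, which is valid in every Kodaira dimension.

\begin{Cor}[Corollary \ref{cor:minimal}]
A smooth projective surface $S$ is minimal if and only if the only admissible subcategory of $\Db(S)$ containing a skyscraper sheaf is $\Db(S)$ itself.
\end{Cor}

The objects $J_C$ also give information on phantom categories, which are known to exist on rational surfaces \cite{Kra24}, and on Kuznetsov's question about the stabilization of chains of admissible subcategories \cite{Kuz09}.

\begin{Thm}[Theorem \ref{thm:phantom}]
Let $Z\subset S$ be a curve such that $K_S\cdot C\leq 0$ for every irreducible component $C$ of $Z$. Then every non-zero admissible subcategory supported in $Z$ has a Grothendieck group of positive rank. A strictly increasing chain of such subcategories has at most $\rho(S)-1$ members.
\end{Thm}

We do not know how to remove the assumption on $K_S$ from this last theorem. In particular, we do not prove that every admissible subcategory with support different from $S$ is generated by an exceptional collection.

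\subsection*{Convention}
The base field $k$ is algebraically closed, of arbitrary characteristic. The letter $S$ always denotes a smooth connected projective surface, and $\rho(S)$ is its Picard number. A rational curve may be singular. A $(-1)$-curve is a smooth rational curve of self-intersection $-1$, and $S$ is minimal if it contains none. For $E\in\Db(S)$ we write
$$\cH(E):=\bigoplus_{i\in\Z}\cH^i(E),$$
regarded as a coherent sheaf. The symbols $\hom$ and $\ext^i$ denote dimensions.

\section{Supports and rigid sheaves}

\subsection{Support of an admissible subcategory}

A strictly full triangulated subcategory $\cB\subset\Db(S)$ is \emph{admissible} if its inclusion has both adjoints. Such a subcategory is closed under direct summands. Since $S$ is smooth and projective, the orthogonals $\cB^\perp$ and ${}^\perp\cB$ are admissible too, as is every factor of a semiorthogonal decomposition \cite{BK89,BV03}. The right adjoint gives an exact functor $\sP\colon\Db(S)\to\cB$ and distinguished triangles
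\begin{equation}\label{eq:projection}
\sP(E)\to E\to\sL(E)\to\sP(E)[1],\qquad \sL(E)\in\cB^\perp.
\end{equation}

\begin{Def}
The \emph{support} of $\cB$ is $\supp(\cB):=\bigcup_{B\in\cB}\supp\cH(B)$.
\end{Def}

A closed point $x$ lies outside $\supp(\cB)$ if and only if $\cO_x\in\cB^\perp$, if and only if $\cO_x\in{}^\perp\cB$. Projecting a generator of $\Db(S)$ shows that the support is closed, see \cite[Lemma 2.34]{Pir23} or the proof of \cite[Proposition 3.5]{LLZ24}. With a strong generator, the same argument gives a scheme-theoretic statement.

\begin{Lem}\label{lem:annihilator}
There is a coherent ideal sheaf $\cJ\subset\cO_S$ with zero set $\supp(\cB)$ such that $\cJ\cdot\cH(B)=0$ for every $B\in\cB$.
\end{Lem}

\begin{proof}
For an object $G$, let $\langle G\rangle_1$ consist of the summands of finite sums of shifts of $G$. Let $\langle G\rangle_{d}$ consist of the summands of extensions of objects of $\langle G\rangle_{d-1}$ by objects of $\langle G\rangle_1$. By \cite[Theorem 3.1.4]{BV03}, we have $\Db(S)=\langle G\rangle_d$ for some $G$ and $d$. As $\sP(B)\cong B$ for $B\in\cB$, it follows that $\cB=\langle\sP(G)\rangle_d$.

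Let $\cI$ be the annihilator of $\cH(\sP(G))$. By the long exact cohomology sequence and induction on $j$, the ideal $\cI^j$ annihilates the cohomology of every object of $\langle\sP(G)\rangle_j$. So $\cJ=\cI^d$ has the required properties.
\end{proof}

\subsection{Ghost morphisms}

For $E,F\in\Db(S)$ there is a spectral sequence
\begin{equation}\label{eq:ss}
E_2^{p,q}=\bigoplus_{i\in\Z}\Ext^p\bigl(\cH^i(E),\cH^{i+q}(F)\bigr)\Longrightarrow\Hom(E,F[p+q]),
\end{equation}
natural in $E$ and $F$, see \cite[III.4.6]{Ver96}. Its edge homomorphism $\Hom(E,F[q])\to E_2^{0,q}$ sends a morphism to the induced maps on cohomology sheaves. Following \cite{Chr98}, we call a morphism a \emph{ghost} if it induces zero on all cohomology sheaves.

On a surface the middle column of \eqref{eq:ss} always survives, a fact exploited in \cite{BM01,IU05,Pir23}. We need the following form of this observation.

\begin{Lem}\label{lem:ghost}
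Let $E,F\in\Db(S)$. Assume that for every $q\in\Z$, every ghost $E\to F[q]$ is zero. Then $\Ext^1(\cH(E),\cH(F))=0$ and
$$\sum_{q\in\Z}\hom(E,F[q])=\hom(\cH(E),\cH(F))-\ext^2(\cH(E),\cH(F)).$$
In particular, this applies when $\RHom(E,F)=0$.
\end{Lem}

\begin{proof}
The terms $E_2^{p,q}$ vanish unless $0\leq p\leq2$. So the only differentials which can be non-zero are $d_2\colon E_2^{0,q}\to E_2^{2,q-1}$. The assumption says that the edge homomorphisms are injective, which means that $E_\infty^{1,q}=E_\infty^{2,q}=0$ for all $q$. Hence $E_2^{1,q}=0$, and there are exact sequences
$$0\to\Hom(E,F[q])\to E_2^{0,q}\xrightarrow{d_2}E_2^{2,q-1}\to0.$$
Summing over $q$ gives both statements.
\end{proof}

\subsection{Subsheaves with prescribed support}

For a closed subset $W\subset S$ and a coherent sheaf $F$, let $\Gamma_WF\subset F$ be the largest subsheaf with set-theoretic support in $W$. The next statement is a variant of Mukai's lemma \cite[\S2]{Muk87}. It needs no hypothesis on $K_S$, because tensoring with $\omega_S$ does not change supports.

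\begin{Lem}\label{lem:mukai}
Let $F$ and $G$ be coherent sheaves with $\Ext^1(F,G)=0$. Then $\Ext^1(\Gamma_WF,\Gamma_WG)=0$ for every closed subset $W\subset S$.
\end{Lem}

\begin{proof}
Put $F'=\Gamma_WF$ and $F''=F/F'$, and define $G'$ and $G''$ similarly. Neither $F''$ nor $G''$ has a non-zero subsheaf supported in $W$. Therefore
$$\Hom(F',G'')=0,\qquad \Ext^2(F'',G')\cong\Hom(G',F''\otimes\omega_S)^\vee=0.$$
It follows that in
$$\Ext^1(F,G')\to\Ext^1(F',G')\to\Ext^1(F',G)$$
the first map is surjective and the second is injective. The composition factors through $\Ext^1(F,G)=0$, so the middle term vanishes.
\end{proof}

For objects $E,F\in\Db(S)$ of rank zero, the Riemann--Roch theorem reads
\begin{equation}\label{eq:RR}
\chi(E,F)=-c_1(E)\cdot c_1(F).
\end{equation}

\begin{Lem}\label{lem:point}
Let $F$ and $G$ be coherent sheaves with $\Ext^1(F,G)=0$, and let $x\in S$ be a closed point. Then $\Gamma_xF=0$ or $\Gamma_xG=0$.
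\end{Lem}

\begin{proof}
Otherwise $\cO_x$ is a quotient of $\Gamma_xF$ and a subsheaf of $\Gamma_xG$, so $\Hom(\Gamma_xF,\Gamma_xG)\neq0$. By \eqref{eq:RR} we have $\chi(\Gamma_xF,\Gamma_xG)=0$. Hence $\Ext^1(\Gamma_xF,\Gamma_xG)\neq0$, which contradicts Lemma \ref{lem:mukai}.
\end{proof}

\subsection{Rigid torsion sheaves}

Let $M$ be a coherent sheaf with support of dimension at most one. For an irreducible curve $C\subset S$ with generic point $\xi$, let $\ell_C(M)$ be the length of $M_\xi$ over the discrete valuation ring $\cO_{S,\xi}$. Then $c_1(M)=\sum_C\ell_C(M)\,C$, and for every line bundle $L$,
\begin{equation}\label{eq:twist}
\chi(M\otimes L)=\chi(M)+c_1(L)\cdot c_1(M).
\end{equation}

\begin{Prop}\label{prop:rigid}
Let $T$ be a coherent sheaf with support of dimension at most one, such that $\Ext^1(T,T)=0$.
\begin{enumerate}
\item[\rm(1)] Every irreducible curve $C\subset\supp T$ is rational and satisfies $C^2<0$.
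\item[\rm(2)] We have
$$\hom(T,T)-\ext^2(T,T)=\sum_C(-K_S\cdot C)\,\ell_C(\cEnd\,T).$$
\end{enumerate}
\end{Prop}

\begin{proof}
For a line bundle $L$, the local-to-global spectral sequence gives an injection
$$H^1(S,\cEnd\,T\otimes L)\hookrightarrow\Ext^1(T,T\otimes L).$$
The target vanishes for $L=\cO_S$ by assumption, and for $L=\omega_S$ by Serre duality. Hence
\begin{equation}\label{eq:H1}
H^1(S,\cEnd\,T)=H^1(S,\cEnd\,T\otimes\omega_S)=0.
\end{equation}
These two sheaves have no $H^2$ for dimension reasons. So $\hom(T,T)=\chi(\cEnd\,T)$, and
$$\ext^2(T,T)=\hom(T,T\otimes\omega_S)=\chi(\cEnd\,T\otimes\omega_S).$$
Now (2) follows from \eqref{eq:twist}.

For (1), Lemma \ref{lem:mukai} allows us to replace $T$ by $\Gamma_CT$, which has the same stalk at the generic point $\xi$ of $C$. Then $c_1(T)=\ell_C(T)\,C$, and \eqref{eq:RR} gives
$$-\ell_C(T)^2\,C^2=\hom(T,T)+\ext^2(T,T)>0.$$
Thus $C^2<0$.

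Let $\nu\colon\widetilde C\to S$ be the normalization of $C$ followed by the inclusion, and let $z$ be a uniformizer of $R=\cO_{S,\xi}$. Write
$$T_\xi\cong(R/z^m)^{\oplus r}\oplus N,\qquad m,r\geq1,\quad z^{m-1}N=0.$$
Let $T'\subset T$ be the subsheaf of sections annihilated by $\cI_C^{m-1}$, and let $V$ be the quotient of $\nu^*(T/T')$ by its torsion. This is a vector bundle of rank $r$ on $\widetilde C$. Local endomorphisms of $T$ preserve $T'$, so they induce a homomorphism
$$\cEnd\,T\to\nu_*\cEnd\,V.$$
It is surjective at $\xi$, because every $r\times r$ matrix over $R/z$ lifts to $R/z^m$. Its cokernel therefore has finite support. Its image has no $H^1$, by \eqref{eq:H1} and the vanishing of $H^2$ for the kernel. Hence $H^1(\widetilde C,\cEnd\,V)=0$. By Riemann--Roch on $\widetilde C$,
$$r^2\bigl(1-g(\widetilde C)\bigr)=h^0(\widetilde C,\cEnd\,V)>0,$$
so $\widetilde C$ has genus zero.
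\end{proof}

\section{Admissible subcategories and $(-1)$-curves}

\subsection{Main result}

\begin{Thm}\label{thm:main}
Let $\cB\subset\Db(S)$ be a non-zero admissible subcategory with support $Z\neq S$. Then every irreducible component of $Z$ is a rational curve of negative self-intersection, and every connected component of $Z$ contains a $(-1)$-curve.
\end{Thm}

We prove the theorem in Sections \ref{sec:purity} and \ref{sec:test}, after drawing two consequences.

\begin{Cor}\label{cor:minimal}
Let $\cA\subset\Db(S)$ be an admissible subcategory which contains a skyscraper sheaf. Assume that every $(-1)$-curve of $S$ has a point $x$ with $\cO_x\in\cA$. Then $\cA=\Db(S)$.

In particular, $S$ is minimal if and only if the only admissible subcategory of $\Db(S)$ containing a skyscraper sheaf is $\Db(S)$ itself.
\end{Cor}

\begin{proof}
The support of ${}^\perp\cA$ avoids every point $x$ with $\cO_x\in\cA$. So it is different from $S$ and contains no $(-1)$-curve. By Theorem \ref{thm:main}, we have ${}^\perp\cA=0$. This proves the first statement and one direction of the second. Conversely, if $e\subset S$ is a $(-1)$-curve, then $\cO_e$ is exceptional, and the proper admissible subcategory $\langle\cO_e\rangle^\perp$ contains $\cO_x$ for all $x\notin e$.
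\end{proof}

The next statement was conjectured by Okawa and proved by Pirozhkov \cite{Pir26a}. We record that our argument gives it in every characteristic.

\begin{Cor}
If $S$ is minimal and $H^0(S,\omega_S)\neq0$, then $\Db(S)$ has no non-trivial semiorthogonal decomposition.
\end{Cor}

\begin{proof}
Let $\Db(S)=\langle\cA,\cB\rangle$. By Corollary \ref{cor:minimal}, it suffices to find a skyscraper sheaf in one of the two factors. We recall the argument of \cite{KO18}. Take $0\neq s\in H^0(S,\omega_S)$, a closed point $x\in U=\{s\neq0\}$, and the triangle
$$B\to\cO_x\to A\xrightarrow{w}B[1],\qquad A\in\cA,\ B\in\cB.$$
The composition of $w$ with multiplication by $s$ lies in $\Hom(A,B\otimes\omega_S[1])\cong\Hom(B,A[1])^\vee=0$. Hence $w|_U=0$ and $\cO_x\cong A|_U\oplus B|_U$. One of $A$ and $B$ thus restricts to $\cO_x$ on $U$. The point $x$ is isolated in the support of that object, so $\cO_x$ is a direct summand of it.
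\end{proof}

\subsection{Purity of cohomology sheaves}\label{sec:purity}

For the rest of this section, $\cB$ and $Z$ are as in Theorem \ref{thm:main}.

\begin{Prop}\label{prop:pure}
For every non-zero $B\in\cB$, the sheaf $\cH(B)$ is pure of dimension one. In particular, every irreducible component of $Z$ is a curve.
\end{Prop}

\begin{proof}
As $\dim Z\leq1$, we have to show that $\Gamma_x\cH(B)=0$ for every closed point $x$. Suppose that $\Gamma_x\cH(B)\neq0$. For every $A\in\cB^\perp$, Lemma \ref{lem:ghost} gives $\Ext^1(\cH(B),\cH(A))=0$. By Lemma \ref{lem:point},
\begin{equation}\label{eq:notorsion}
\Gamma_x\cH(A)=0\qquad\text{for all }A\in\cB^\perp.
\end{equation}

Let $n\geq1$ and $M=\cO_S/\mathfrak m_x^n$. The triangle \eqref{eq:projection} gives an exact sequence
$$\cH^0(\sP(M))\to M\to\cH^0(\sL(M)).$$
The second map is zero by \eqref{eq:notorsion}, so the first is surjective. The ideal $\cJ$ of Lemma \ref{lem:annihilator} therefore annihilates $M$. This holds for all $n$, so $\cJ_x=0$ by Krull's intersection theorem. Then $Z$ contains a neighborhood of $x$, which is impossible.

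The last statement follows because $Z$ is a union of supports of pure one-dimensional sheaves, and so has no isolated points.
\end{proof}

\subsection{The object attached to a component}\label{sec:test}

Purity makes restriction to a transversal curve exact on cohomology sheaves of objects of $\cB$. This produces objects which receive no ghosts.

\begin{Prop}\label{prop:test}
For every irreducible component $C$ of $Z$, there is an object $J_C\in\cB$ with the following properties.
\begin{enumerate}
\item[\rm(1)] For all $B\in\cB$ and $q\in\Z$, we have $\hom(B,J_C[q])=\ell_C(\cH^{1-q}(B))$.
\item[\rm(2)] For all $B\in\cB$ and $q\in\Z$, every ghost $B\to J_C[q]$ is zero.
\item[\rm(3)] The support of $J_C$ is connected and contains $C$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Bertini's theorem, there is a smooth very ample curve $D\subset S$ which meets the reduced curve $Z$ transversally at smooth points. It meets every component of $Z$.

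\smallskip
\noindent\textbf{Step 1:} We compute morphisms from objects of $\cB$ to $\cO_D$.

Let $F$ be a pure one-dimensional sheaf supported in $Z$. By the Auslander--Buchsbaum formula, $F$ has locally free resolutions of length one. So $R\cHom(F,\cO_S)\cong F^\dagger[-1]$, where $F^\dagger:=\cExt^1(F,\cO_S)$. Dualizing such a resolution shows that $F^\dagger$ is pure, with the same generic lengths as $F$. A local equation of $D$ is then a non-zero-divisor on $F^\dagger$, and hence
$$R\cHom(F,\cO_D)\cong(F^\dagger\otimes\cO_D)[-1].$$
The sheaf $F^\dagger\otimes\cO_D$ is supported on the finite set $Z\cap D$. Thus $\Ext^p(F,\cO_D)=0$ for $p\neq1$, and $\Ext^1(F,\cO_D)$ is the direct sum of the stalks of $F^\dagger\otimes\cO_D$.

By Proposition \ref{prop:pure}, this applies to all cohomology sheaves of an object $B\in\cB$. The spectral sequence \eqref{eq:ss} for the pair $(B,\cO_D)$ has only one non-zero column. We obtain isomorphisms, natural in $B\in\cB$,
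\begin{equation}\label{eq:splitting}
\Hom(B,\sP(\cO_D))\cong\Hom(B,\cO_D)\cong\bigoplus_{x\in Z\cap D}h_x(B),\qquad h_x(B):=\bigl(\cH^1(B)^\dagger\otimes\cO_D\bigr)_x.
\end{equation}

\smallskip
\noindent\textbf{Step 2:} We define $J_C$ and prove (1) and (2).

Choose $x\in C\cap D$. By the Yoneda lemma, the projection onto $h_x$ in \eqref{eq:splitting} is induced by an idempotent endomorphism of $\sP(\cO_D)$. Idempotents split in $\Db(S)$, and $\cB$ is closed under summands. So $h_x$ is represented by a direct summand $J_C\in\cB$ of $\sP(\cO_D)$.

After shifting $B$, it is enough to prove (1) and (2) for $q=0$. Put $F=\cH^1(B)$. The curve $C$ is the only component of $Z$ through $x$, and a local equation of $D$ is a non-zero-divisor on $F^\dagger$. The associativity formula for multiplicities \cite[Lemma A.2.7]{Ful98} gives
$$\dim h_x(B)=\ell_C(F^\dagger)\cdot(C\cdot D)_x=\ell_C(F).$$
This proves (1).

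Let $u\in h_x(J_C)$ correspond to the identity of $J_C$. A morphism $g\colon B\to J_C$ corresponds to $h_x(g)(u)\in h_x(B)$. The map $h_x(g)$ is induced by $\cH^1(g)$, so it vanishes if $g$ is a ghost. In that case $g=0$, which proves (2).

\smallskip
\noindent\textbf{Step 3:} We prove (3).

Some object of $\cB$ has $x$ in its support, and by purity this support contains $C$. So $J_C\neq0$ by (1). Let $J'$ be any non-zero direct summand of $J_C$. Then $\Hom(J',J_C)\neq0$, so $C\subset\supp J'$ by (1). An object of $\Db(S)$ splits according to the connected components of its support. Hence every connected component of $\supp J_C$ contains $C$, and there is only one.
\end{proof}

\begin{Cor}\label{cor:identity}
Let $C$ be an irreducible component of $Z$, and put $T=\cH(J_C)$. Then $\Ext^1(T,T)=0$, and
\begin{equation}\label{eq:identity}
0<\ell_C(T)=\sum_{C'\subset\supp T}(-K_S\cdot C')\,\ell_{C'}(\cEnd\,T),
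\end{equation}
where $C'$ runs over the irreducible components of $\supp T$.
\end{Cor}

\begin{proof}
By Proposition \ref{prop:test} (2), Lemma \ref{lem:ghost} applies to $E=F=J_C$. It gives $\Ext^1(T,T)=0$. Together with Proposition \ref{prop:test} (1), it also gives
$$\ell_C(T)=\sum_{q}\hom(J_C,J_C[q])=\hom(T,T)-\ext^2(T,T).$$
The middle term is positive. The right-hand side is computed in Proposition \ref{prop:rigid} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C$ be an irreducible component of $Z$. It is a curve by Proposition \ref{prop:pure}. It lies in the support of the sheaf $T=\cH(J_C)$, which is rigid by Corollary \ref{cor:identity}. By Proposition \ref{prop:rigid} (1), the curve $C$ is rational and $C^2<0$.

By \eqref{eq:identity}, some irreducible curve $e\subset\supp T$ satisfies $K_S\cdot e<0$. By Proposition \ref{prop:test} (3), it lies in the same connected component of $Z$ as $C$. The first paragraph, applied to $e$, gives $e^2<0$. The adjunction formula
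$$2p_a(e)-2=e^2+K_S\cdot e$$
now forces $p_a(e)=0$ and $e^2=K_S\cdot e=-1$. So $e$ is a $(-1)$-curve.
\end{proof}

\begin{Rem}\label{rem:examples}
Two examples show the limits of what can be said about $Z$.

(a) Every negative self-intersection number occurs. Blow up a point of a surface, and then $m-1$ distinct points of the exceptional curve $E$. The pullback of $\cO_E$ is an exceptional object, and its support contains a curve of self-intersection $-m$.

(b) The support need not be contractible. Blow up a point on a smooth fiber of a ruled surface, and then a general point of one component of the resulting fiber. We get a fiber $e+C+e'$, where $C^2=-2$ and $e$, $e'$ are disjoint $(-1)$-curves, each meeting $C$ once. The spherical twist along $\cO_C$ is an autoequivalence \cite{ST01}. Since $\RHom(\cO_C,\cO_e)\cong k[-1]$, it sends $\cO_e$ to an extension of $\cO_C$ by $\cO_e$, and similarly for $e'$. The image of $\langle\cO_e,\cO_{e'}\rangle$ is therefore an admissible subcategory whose support is the entire fiber.
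\end{Rem}

\section{Phantoms and chains of subcategories}

If all terms on the right-hand side of \eqref{eq:identity} are non-negative, that identity determines the generic structure of $J_e$ along a $(-1)$-curve $e$.

\begin{Prop}\label{prop:cyclic}
Let $\cB$ and $Z$ be as in Theorem \ref{thm:main}. Let $Z_0$ be a connected component of $Z$ such that $K_S\cdot C\leq0$ for all irreducible curves $C\subset Z_0$, and let $e\subset Z_0$ be a $(-1)$-curve. Then $\Hom(J_e,J_e[q])=0$ for $q\neq0$, and $c_1(J_e)^2<0$.
\end{Prop}

\begin{proof}
Put $T=\cH(J_e)$. Its support lies in $Z_0$ by Proposition \ref{prop:test} (3). As $-K_S\cdot e=1$, the identity \eqref{eq:identity} gives $\ell_e(T)\geq\ell_e(\cEnd\,T)$.

Let $\xi$ be the generic point of $e$, and let $z$ be a uniformizer of $R=\cO_{S,\xi}$. Write $T_\xi\cong\bigoplus_{i=1}^rR/z^{a_i}$ with $r\geq1$ and all $a_i\geq1$. The inequality becomes
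$$\sum_{i=1}^ra_i\geq\sum_{i,j=1}^r\min(a_i,a_j),$$
which forces $r=1$. So $T_\xi$ is indecomposable, and exactly one of the sheaves $\cH^i(J_e)$ is non-zero at $\xi$. By Proposition \ref{prop:test} (1), the space $\Hom(J_e,J_e[q])$ is non-zero for exactly one $q$, necessarily $q=0$. Finally, \eqref{eq:RR} gives
$$-c_1(J_e)^2=\chi(J_e,J_e)=\hom(J_e,J_e)>0.\qedhere$$
\end{proof}

\begin{Thm}\label{thm:phantom}
Let $Z\subset S$ be a curve such that $K_S\cdot C\leq0$ for every irreducible component $C$ of $Z$. Then every non-zero admissible subcategory supported in $Z$ has a Grothendieck group of positive rank. A strictly increasing chain of such subcategories has at most $\rho(S)-1$ members.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:cyclic}, every such subcategory contains an object $J$ with $c_1(J)^2<0$. The class of $J$ has infinite order in the Grothendieck group, which proves the first statement.

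Let $0=\cB_0\subsetneq\cB_1\subsetneq\dots\subsetneq\cB_n$ be admissible subcategories supported in $Z$, and put $\mathcal C_i=\cB_i\cap{}^\perp\cB_{i-1}$. Then
$$\Db(S)=\langle\mathcal C_1,\dots,\mathcal C_n,{}^\perp\cB_n\rangle,$$
so each $\mathcal C_i$ is a non-zero admissible subcategory supported in $Z$. Choose $J_i\in\mathcal C_i$ with $c_1(J_i)^2<0$. For $j>i$, semiorthogonality and \eqref{eq:RR} give
$$c_1(J_i)\cdot c_1(J_j)=-\chi(J_j,J_i)=0.$$
The classes $c_1(J_i)$ therefore span a negative definite subspace of dimension $n$ in the real N\'eron--Severi space of $S$. This subspace contains no ample class, so $n\leq\rho(S)-1$.
\end{proof}

The bound is attained when $S$ is the blow-up of $\mathbb P^2$ at distinct points and $Z$ is the union of the exceptional curves.

\begin{thebibliography}{Muk87}

\bibitem[BK89]{BK89}
A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 1183--1205.

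\bibitem[BM01]{BM01}
T.~Bridgeland and A.~Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math. Z. \textbf{236} (2001), 677--697.

\bibitem[BV03]{BV03}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[Chr98]{Chr98}
J.~D.~Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[IU05]{IU05}
A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. \textbf{71} (2005), 385--435.

\bibitem[KO18]{KO18}
K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00682.

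\bibitem[Kra24]{Kra24}
J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024), 1009--1018.

\bibitem[Kri26]{Kri26}
A.~Krishna, \emph{All quiet on the exceptional locus}, arXiv:2604.16277.

\bibitem[Kuz09]{Kuz09}
A.~Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem[LLZ24]{LLZ24}
C.~Li, X.~Lin, and X.~Zhao, \emph{Fully faithful functors, skyscraper sheaves, and birational equivalence}, preprint, 2024.

\bibitem[Muk87]{Muk87}
S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res. Stud. Math. \textbf{11}, 1987, 341--413.

\bibitem[Orl92]{Orl92}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[Pir23]{Pir23}
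D.~Pirozhkov, \emph{Admissible subcategories of del Pezzo surfaces}, Adv. Math. \textbf{424} (2023), 109046.

\bibitem[Pir26a]{Pir26a}
D.~Pirozhkov, \emph{Admissible subcategories supported on curves}, preprint, 2026.

\bibitem[Pir26b]{Pir26b}
D.~Pirozhkov, \emph{On the support of admissible subcategories}, arXiv:2605.28624.

\bibitem[ST01]{ST01}
P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[Ver96]{Ver96}
J.-L.~Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes}, Ast\'erisque \textbf{239} (1996).

\end{thebibliography}

\end{document}
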